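\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{demo}{\noindent\emph{\textbf{Proof:}}}{\hfill$\square$\par\medskip}
\newcommand{\topic}[1]{\par\bigskip\noindent{\bf\underline{#1}}\par\nopagebreak\smallskip\noindent\ignorespaces}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm{d}}
\numberwithin{equation}{section}

\begin{document}

\title{\bf A short proof of the well-posedness of the\\ Schr\"odinger equation in moving domains}
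\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article deals with the equation
\begin{equation}
i\partial_t u=-\Delta u\qquad\text{in }\Omega(t)=h(t,\Omega_0),\tag{$\ast$}
\end{equation}
with Dirichlet or magnetic Neumann boundary conditions. Duca and Joly obtained a unitary flow for $h$ of class
$\Cc^2$, and strong solutions for $h$ of class $\Cc^3$, by a reduction to Kisy\'nski's theorem on time-dependent
Hamiltonians. We give a direct proof which needs no theorem of this kind. The flow comes from one energy
inequality. The strong solutions come from a linear differential equation with bounded coefficients and from the
Cauchy--Schwarz inequality. We also show that the $H^2$ regularity in the original statement requires an
assumption of elliptic regularity, which was implicit there.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
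\section{Main results}

We are concerned with the Cauchy problem for
\begin{equation}\label{SE}
i\partial_t u(t,x)=-\Delta u(t,x),\qquad t\in I,\quad x\in\Omega(t)=h(t,\Omega_0).
\end{equation}
Throughout, $I$ is an interval, $\Omega_0\subset\RR^N$ is a bounded domain, $N\geq1$, and each $h(t,\cdot)$ is a
diffeomorphism of $\overline\Omega_0$ onto $\overline{\Omega(t)}$.

The model goes back at least to the well with a moving wall of Doescher and Rice \cite{DR}. Variational methods
in non-cylindrical domains are found in \cite{BPS}, and applications to control in \cite{DJT}. General
deformations were treated by Duca and Joly \cite{DJ}, whose formulation we adopt. Let
$c=(\partial_th)\circ h^{-1}$ be the velocity of the deformation. The map
$$h^\sharp(t)~:~u\in L^2(\Omega(t))\longmapsto|\det D_yh|^{1/2}\,(u\circ h)\in L^2(\Omega_0)$$
is unitary, and $h_\sharp(t)$ denotes its inverse. Duca and Joly observed that, for $v=h^\sharp u$, Equation
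\eqref{SE} takes the magnetic form
\begin{equation}\label{SE_fixed}
i\partial_tv=\Hc(t)v,\qquad
\Hc=-h^\sharp\big[(\div_x+iA_h)\circ(\nabla_x+iA_h)+|A_h|^2\big]h_\sharp,\qquad A_h=-\frac c2 .
\end{equation}
Our purpose is to give a short and complete proof of their main results \cite[Theorems 1.1 and 1.2]{DJ}.

Below, $\Cc^k(I\times\overline\Omega_0)$ refers to the derivatives of total order at most $k$, and
$u\in\Cc^k(I,H^j(\Omega(t)))$ means that $u\circ h\in\Cc^k(I,H^j(\Omega_0))$. Weak solutions are defined by
duality, see Section \ref{section_weak}. A unitary flow is a strongly continuous family of unitary operators such
that $\tilde U(t,s)\tilde U(s,r)=\tilde U(t,r)$.

\topic{The Dirichlet problem}
In this case, we set $\Dc(t)=\{u\in H^1_0(\Omega(t)):\Delta u\in L^2(\Omega(t))\}$.

\begin{theorem}\label{th_Dirichlet}
Let $\Omega_0$ be any bounded domain and let $h\in\Cc^2(I\times\overline\Omega_0,\RR^N)$.
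\begin{enumerate}
\item[(i)] For all $s\in I$ and $v_0\in L^2(\Omega_0)$, Equation \eqref{SE_fixed} with the Dirichlet condition has
a unique weak solution $v(t)=\tilde U(t,s)v_0$ such that $v(s)=v_0$, and $\tilde U$ is a unitary flow. The
operators $U(t,s)=h_\sharp(t)\tilde U(t,s)h^\sharp(s)$ are unitary from $L^2(\Omega(s))$ onto $L^2(\Omega(t))$, and
$u(t)=U(t,s)u_0$ solves \eqref{SE} in the sense of distributions.
\item[(ii)] Let $h\in\Cc^3(I\times\overline\Omega_0,\RR^N)$ and $u_0\in\Dc(s)$. Then $u$ belongs to
$\Cc^0(I,H^1(\Omega(t)))\cap\Cc^1(I,L^2(\Omega(t)))$. For every $t$, we have $u(t)\in\Dc(t)$ and \eqref{SE} holds
in $L^2(\Omega(t))$.
\item[(iii)] If moreover $\Dc(t)=H^2(\Omega(t))\cap H^1_0(\Omega(t))$ for each $t$, then
$u\in\Cc^0(I,H^2(\Omega(t))\cap H^1_0(\Omega(t)))$.
\end{enumerate}
\end{theorem}

Statement (ii) applies in particular to all data in $H^2\cap H^1_0$. The condition in (iii) holds for instance if
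$\Omega_0$ is of class $\Cc^{1,1}$ or if the domains $\Omega(t)$ are convex \cite[Chapters 2 and 3]{Grisvard}. It
is not written in \cite[Theorem 1.1]{DJ}, but the proof given there uses it, since $H^2\cap H^1_0$ is taken as the
domain of self-adjointness. It cannot simply be dropped: Proposition \ref{prop_counter} shows that the $H^2$
conclusion may then fail, even for a domain at rest.

\topic{The magnetic Neumann problem}
Let $\nu$ be the outward unit normal. The second boundary condition considered in \cite{DJ} is
\begin{equation}\label{Neumann}
\partial_\nu u-\frac i2(c\cdot\nu)\,u=0\qquad\text{on }\partial\Omega(t).
\end{equation}
Now $\Dc(t)$ denotes the set of the functions $u\in H^1(\Omega(t))$ with $\Delta u\in L^2(\Omega(t))$ which satisfy
\eqref{Neumann} in the sense of Green's formula.

\begin{theorem}\label{th_Neumann}
Let $\Omega_0$ be a bounded Lipschitz domain and let $h\in\Cc^2(I\times\overline\Omega_0,\RR^N)$. Then statements
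(i) and (ii) hold for the boundary condition \eqref{Neumann}. In the situation of (ii), we also have:
\begin{enumerate}
\item[(iii)] If $\Omega_0$ is of class $\Cc^{1,1}$, then $u\in\Cc^0(I,H^2(\Omega(t)))$.
\end{enumerate}
\end{theorem}

The $\Cc^1$ boundary assumed in \cite[Theorem 1.2]{DJ} is not sufficient for (iii), again by Proposition
\ref{prop_counter}.

\topic{The method and the earlier proofs}
In \cite{DJ}, once \eqref{SE_fixed} has been derived, all the analysis is contained in Theorem 8.1 of Kisy\'nski
\cite{Kisynski}. This result has several layers: a generation theorem for operators with constant domain, proved by
Yosida approximation in time-dependent norms, then an extension to variable domains, then a specialization to
scales of Hilbert spaces. See \cite{WMB} for an outline, and \cite{BLP} for a comparison with the approach of Simon
\cite{Simon}. It also asks $\Hc$ to be of class $\Cc^1$ in time for the flow and $\Cc^2$ for the strong solutions.
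Since $\Hc$ contains $D_y^2h$, this calls for one more mixed derivative of $h$ than we have assumed.

We replace this theory by two short arguments. Both rely on the fact that the equation for the plain pullback
$w=u\circ h$ contains only first derivatives of $h$.
\begin{itemize}
\item An energy inequality solves \eqref{SE_fixed} up to an error $(\partial_t\sigma/\sigma)v$, where $\sigma$ is
a weight at our disposal. A suitable weight makes the error as small as we wish. This gives existence, uniqueness
and unitarity at once.
\item Adding a bounded correction to $\partial_tw$ turns the differentiated equation into a bounded perturbation
of the original one. This gives the strong solutions, with no further approximation and no information on how
$\Dc(t)$ depends on $t$.
\end{itemize}
The two boundary conditions are handled together. Besides calculus in $H^1$, the proof of (i) and (ii) uses
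eigenfunction expansions, the theorems of Ascoli and Lax--Milgram, and Picard iteration.

Several ingredients are classical. Freezing the coefficients on small time intervals is Kato's method
\cite{Kato}. For $\sigma=1$, the energy estimate is well known, see \cite[Chapter 3]{LM} and
\cite[Appendix C]{AB}. Limits of approximate solutions are used as in Friedrichs \cite{Friedrichs}. Conjugating by
the operator and reaching $L^2$ from the two ends of the Hilbert scale go back to \cite{Kisynski}, and the
interpolation inequality of the appendix is due to Krein \cite{Krein} and Lax \cite{Lax}. Our contribution is the
use of the weight and the reduction to the system \eqref{system}, which allow these tools to give the whole
result.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The equation in the reference domain}

Let $X=L^2(\Omega_0)$, with norm $\|\cdot\|$. Let $V=H^1_0(\Omega_0)$ in the Dirichlet case and $V=H^1(\Omega_0)$
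in the Neumann case, and let $V'$ be its antidual. The embeddings $V\subset X\subset V'$ are dense and compact. The
scalar product of $X$ and the duality are both written $\la\cdot|\cdot\ra$ and are antilinear on the left. A dot
above a letter is a time derivative. In the Dirichlet case, all boundary integrals are to be omitted.

\subsection{Change of variables}
With $J=D_yh$, we set
$$m=|\det J|,\qquad\rho=\sqrt m,\qquad a=mJ^{-1}(J^{-1})^t,\qquad b=mJ^{-1}\partial_th .$$
These functions are of class $\Cc^{k-1}$ on $I\times\overline\Omega_0$ when $h$ is of class $\Cc^k$. The
sesquilinear form of the magnetic operator in \eqref{SE_fixed} is
$\int_{\Omega(t)}\nabla\overline f\cdot\nabla u+\frac i2c\cdot(\overline f\nabla u-u\nabla\overline f)$. Setting
$x=h(t,y)$, we get $\Hc=\rho^{-1}K\rho^{-1}$, where $K(t):V\to V'$ is the Hermitian operator given by
\begin{equation}\label{def_K}
\la\psi|Kw\ra=\int_{\Omega_0}a\nabla\overline\psi\cdot\nabla w
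+\frac i2\,b\cdot\big(\overline\psi\nabla w-w\nabla\overline\psi\big).
\end{equation}

\begin{prop}\label{prop_L}
The operator $L=K-\frac i2\dot m$ satisfies
\begin{equation}\label{def_L}
\la\psi|Lw\ra=\int_{\Omega_0}\Big(a\nabla\overline\psi\cdot\nabla w+i\,\overline\psi\,b\cdot\nabla w\Big)
-\frac i2\int_{\partial\Omega_0}(b\cdot\nu)\,\overline\psi w .
\end{equation}
If $h$ is of class $\Cc^k$, $k\geq2$, then $K$ and $L$ belong to $\Cc^{k-1}(I,\Lc(V,V'))$. For $w=u\circ h\in V$,
we have $L(t)w\in X$ if and only if $u\in\Dc(t)$, and in this case
\begin{equation}\label{L_strong}
Lw=m\,(-\Delta u+ic\cdot\nabla u)\circ h .
\end{equation}
\end{prop}
\begin{demo}
Let $t$ be an interior time and $f\in\Cc^1_c(\Omega(t))$. At all times close to $t$, we have
$\int_{\Omega_0}m\,(f\circ h)=\int f$. Differentiating gives $\int_{\Omega_0}\dot m\psi+b\cdot\nabla\psi=0$ for
$\psi=f\circ h$. Hence $\dot m=\div b$, and
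$$-\frac i2\int_{\Omega_0}\dot m\,\overline\psi w=\frac i2\int_{\Omega_0}b\cdot\big(\overline\psi\nabla w
+w\nabla\overline\psi\big)-\frac i2\int_{\partial\Omega_0}(b\cdot\nu)\,\overline\psi w .$$
Adding \eqref{def_K} yields \eqref{def_L}. Both formulas involve only $a$ and $b$, whence the regularity in time.
In the variable $x$, the right-hand side of \eqref{def_L} reads
$\int_{\Omega(t)}(\nabla\overline f\cdot\nabla u+i\overline f\,c\cdot\nabla u)
-\frac i2\int_{\partial\Omega(t)}(c\cdot\nu)\overline fu$, which proves the last claim.
\end{demo}

\subsection{Weak solutions}\label{section_weak}
On a compact time interval, let $\Ec$ be the space of the functions which are bounded in $V$ and Lipschitz
continuous in $V'$. They are continuous in $X$, weakly continuous in $V$ and almost everywhere differentiable in
$V'$. The multiplication by a function of $\Cc^1(I\times\overline\Omega_0)$ is continuous in time in $\Lc(V)$ and
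$\Lc(V')$, and of class $\Cc^1$ in $\Lc(X)$. Taking difference quotients, we see that it preserves $\Ec$, and that
Leibniz' rule holds for such products as well as for the scalar product of two elements of $\Ec$.

We set $\Sc v=\dot v+i\Hc v$, so that \eqref{SE_fixed} reads $\Sc v=0$. For $\phi,v,w\in\Ec$, the symmetry of
$\Hc$ and the definition of $L$ give
\begin{align}
\frac{\rm d}{{\rm d}t}\la\phi|v\ra&=\la\Sc\phi|v\ra+\la\phi|\Sc v\ra,\label{Green}\\
\rho\,\Sc(\rho w)&=m\dot w+iLw.\label{v_w}
\end{align}
A \emph{weak solution} of \eqref{SE_fixed} is a function $v\in\Cc^0(I,X)$ such that, on every interval
$[s,t]\subset I$,
\begin{equation}\label{weak}
\la\phi(t)|v(t)\ra-\la\phi(s)|v(s)\ra=\int_s^t\la\Sc\phi|v\ra\dd\tau
\qquad\text{for all }\phi\in\Ec\text{ with }\Sc\phi\in L^\infty(s,t;X).
\end{equation}

The link with \eqref{SE} is the chain rule $\partial_t(u\circ h)=(\partial_tu+c\cdot\nabla u)\circ h$. Together with
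\eqref{L_strong} and \eqref{v_w}, it shows that
\begin{equation}\label{link}
\Sc(h^\sharp u)=h^\sharp(\partial_tu-i\Delta u)\qquad
\text{if }u\circ h\in\Cc^0(I,V)\cap\Cc^1(I,X)\text{ and }u(t)\in\Dc(t)\text{ for all }t.
\end{equation}
In particular, we may take $\phi=h^\sharp f$ in \eqref{weak} for any smooth $f$ with compact support in the open
space-time domain. Thus, if $v$ is a weak solution, then $h_\sharp v$ solves \eqref{SE} in the sense of
distributions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Cauchy problem: proof of Theorems \ref{th_Dirichlet} and \ref{th_Neumann}}\label{section_Cauchy}

We may assume that $I$ is compact, because uniqueness allows us to glue the solutions. Adding a real constant
$\kappa$ to $\Hc$ multiplies the solutions by $e^{-i\kappa(t-s)}$ and adds $\kappa m$ to $K$ and $L$. It does not
affect \eqref{Green}, \eqref{v_w}, the regularity of $K$ and $L$, or the condition $Lw\in X$. We do so with
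$\kappa$ large. Then, for some $\alpha>0$,
\begin{equation}\label{coercive}
\operatorname{Re}\la w|L(t)w\ra=\la w|K(t)w\ra\geq\alpha\|w\|_V^2\qquad\text{for all }t\in I,~w\in V.
\end{equation}

\subsection{The energy inequality}

\begin{prop}\label{prop_energy}
Let $\sigma\in\Cc^1(I\times\overline\Omega_0)$ be positive and such that $\sigma\Hc\sigma:I\to\Lc(V,V')$ is
Lipschitz continuous. For all $s\in I$ and $v_0\in V$, there is a unique $v\in\Ec$ such that
\begin{equation}\label{eq_sigma}
\Sc v=\frac{\dot\sigma}\sigma\,v,\qquad v(s)=v_0 .
\end{equation}
It belongs to $\Cc^0(I,V)\cap\Cc^1(I,V')$, and $\|v(t)\|_V\leq C_\sigma\|v_0\|_V$ uniformly in $s$ and $t$.
\end{prop}
\begin{demo}
Let $\delta=\sup|\dot\sigma/\sigma|$. By \eqref{Green} with $\phi=v$, any solution satisfies
\begin{equation}\label{mass}
e^{-\delta|t-s|}\|v_0\|\leq\|v(t)\|\leq e^{\delta|t-s|}\|v_0\|,
\end{equation}
which gives the uniqueness.

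For $w=v/\sigma$, the equation is $i\dot w=B(t)w$, where $B=\sigma^{-1}\Hc\sigma\in\Cc^0(I,\Lc(V,V'))$. The energies
$E_t(w)=\la w|(\sigma\Hc\sigma)(t)w\ra$ are uniformly equivalent to $\|w\|_V^2$ by \eqref{coercive}, so the Lipschitz
assumption gives $E_t\leq e^{C|t-\tau|}E_\tau$. For fixed $\tau$, the frozen equation $i\dot w=B(\tau)w$ is solved
in $V$ by $\sigma(\tau)^{-1}e^{-it\Hc(\tau)}\sigma(\tau)$, the exponential being defined in a basis of
eigenfunctions, and it conserves $E_\tau$.

We cut $I$ at the points of $s+\frac1n\mathbb Z$. Starting from $w_0=v_0/\sigma(s)$, we solve on each piece the
equation frozen at its endpoint nearest to $s$. The resulting function $w_n$ satisfies
\begin{equation}\label{energy}
E_t(w_n(t))\leq e^{C|t-s|}E_s(w_0).
\end{equation}
Hence the $w_n$ are uniformly bounded in $V$ and uniformly Lipschitz in $V'$. By Ascoli's theorem, a subsequence
converges in $\Cc^0(I,V')$, and so weakly in $V$ at each time. The limit $w\in\Ec$ satisfies \eqref{energy} and
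$w(t)=w_0-i\int_s^tBw$. This proves the existence and the bound.

By uniqueness, $w$ is also the solution constructed from any other initial time $\tau$. Therefore
$E_\tau(w(t))\leq e^{2C|t-\tau|}E_\tau(w(\tau))$. Together with the weak continuity, this shows that
$w(t)\to w(\tau)$ in $V$ as $t\to\tau$. The equation then gives $v\in\Cc^1(I,V')$.
\end{demo}

\subsection{Proof of (i): the unitary flow}
For $\eps\in(0,1)$, let $\rho_\eps(t,y)$ be the mean value of $\rho(\cdot,y)$ over the interval
$(1-\eps)t+\eps I\subset I$. Then $\rho_\eps$ and $\nabla\rho_\eps$ are Lipschitz in $t$, uniformly in $y$, and
$\rho_\eps\to\rho$ in $\Cc^1(I\times\overline\Omega_0)$ as $\eps\to0$. Thus the weight
$\sigma_\eps=\rho/\rho_\eps$ has the two properties
$$\sigma_\eps\Hc\sigma_\eps=\rho_\eps^{-1}K\rho_\eps^{-1}\ \text{ is Lipschitz in time},\qquad
\delta_\eps=\sup|\dot\sigma_\eps/\sigma_\eps|\longrightarrow0 .$$

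Given $v_0\in V$, let $v_\eps$ be the solution of \eqref{eq_sigma} with $\sigma=\sigma_\eps$. By \eqref{mass}, we
have $\|v_\eps(t)\|\to\|v_0\|$ and $\|\Sc v_\eps(t)\|\leq C\delta_\eps\|v_0\|$, with $C$ independent of $t$ and of
small $\eps$. Applied to $v_\eps-v_{\eps'}$, the identity \eqref{Green} gives
$$\|v_\eps(t)-v_{\eps'}(t)\|^2\leq C(\delta_\eps+\delta_{\eps'})\|v_0\|^2 .$$
So $v_\eps$ converges in $\Cc^0(I,X)$. The limit has constant norm and, by \eqref{Green}, it is a weak solution.
It depends linearly on $v_0$, so this construction extends by density to all $v_0\in X$.

Now let $v$ be a weak solution with $v(s)=0$. Given $t\in I$ and $\psi\in V$, let $\phi_\eps$ be the above
approximate solutions with $\phi_\eps(t)=\psi$. By \eqref{weak},
$$\la\psi|v(t)\ra=\int_s^t\la\Sc\phi_\eps|v\ra\dd\tau\longrightarrow0,$$
so $v=0$. This uniqueness implies that the isometries $\tilde U(t,s):v_0\mapsto v(t)$ satisfy
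$\tilde U(t,s)\tilde U(s,r)=\tilde U(t,r)$. In particular they are invertible, hence unitary. They are strongly
continuous in $t$, and so in $(t,s)$ because $\tilde U(t,s)=\tilde U(t,r)\tilde U(s,r)^{-1}$. The claims on $U$
follow from Section \ref{section_weak}.\hfill$\square$

\begin{remark}\label{rem_one}
If $\Hc$ itself is Lipschitz in time, we may take $\sigma=1$. Then $\tilde U(t,s)$ is uniformly bounded on $V$, and
data in $V$ give solutions in $\Cc^0(I,V)\cap\Cc^1(I,V')$. This is so whenever Kisy\'nski's theorem applies, and
our flow is then the one of \cite{DJ}. It is also so if $h$ is of class $\Cc^3$, since $\rho$ is then of class
$\Cc^2$.
\end{remark}

\subsection{Proof of (ii): the strong solutions}
Let $h$ be of class $\Cc^3$ and fix $s\in I$. By \eqref{v_w}, the equation for $w=v/\rho=u\circ h$ is
\begin{equation}\label{eq_w}
im\dot w=Lw,\qquad\text{that is}\qquad\dot w=Gw\quad\text{with }G=-im^{-1}L .
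\end{equation}
By \eqref{coercive} and the Lax--Milgram theorem, $L(t)$ and $G(t)$ are isomorphisms from $V$ onto $V'$. Let
$W(t)=\rho(t)^{-1}\tilde U(t,s)\rho(s)$ be the solution operator of \eqref{eq_w}. By Remark \ref{rem_one}, $W$ and
$W^{-1}$ are uniformly bounded on $V$, and $W$ is strongly continuous there, hence so is $W^{-1}$. The map
$\dot w(s)\mapsto\dot w(t)$ is
$$T(t)=G(t)W(t)G(s)^{-1}.$$
It is uniformly bounded on $V'$. We need the same property on $X$, and we first prove it on $V$.

\begin{prop}\label{prop_T}
For all $z\in V$, we have $T(\cdot)z\in\Cc^0(I,V)$ and $\|T(t)z\|_V\leq C\|z\|_V$.
\end{prop}
\begin{demo}
Set $P=L^{-1}\dot L$, which belongs to $\Cc^1(I,\Lc(V))$ by Proposition \ref{prop_L}. Formally, the derivative of
$Lw$ is $Lq$ with $q=\dot w+Pw$, and differentiating \eqref{eq_w} leads to
\begin{equation}\label{system}
\dot w=q-Pw,\qquad\dot q=Gq+\Big(P-\frac{\dot m}m\Big)(q-Pw)+\dot Pw .
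\end{equation}
We argue in the reverse order, and first solve \eqref{system} with the data $w(s)=G(s)^{-1}z$ and
$q(s)=z+P(s)w(s)$. The substitution $q=W\eta$ removes the term $Gq$. What remains is a linear differential
equation for $(w,\eta)$ in $V\times V$, with bounded and strongly continuous coefficients. Picard iteration thus
gives a solution with
$$w\in\Cc^1(I,V),\qquad q\in\Cc^0(I,V)\cap\Cc^1(I,V'),\qquad\|\dot w(t)\|_V\leq C\|z\|_V .$$
Differentiating the first equation of \eqref{system} in $V'$ and using the second one, we get
$\ddot w=Gq-(\dot m/m)\dot w$. Therefore
$$\frac{\rm d}{{\rm d}t}(im\dot w)=imGq=Lq=\frac{\rm d}{{\rm d}t}(Lw).$$
Since $\dot w(s)=z=G(s)w(s)$, Equation \eqref{eq_w} holds at time $s$, and so at all times. By uniqueness,
$w(t)=W(t)w(s)$, whence $T(t)z=\dot w(t)$.
\end{demo}

Being uniformly bounded on $V$ and on $V'$, the operators $T(t)$ are uniformly bounded on $X$ (Proposition
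\ref{prop_Lax}). By density, $T(\cdot)z\in\Cc^0(I,X)$ for all $z\in X$.

Now let $u_0\in\Dc(s)$, $w_0=u_0\circ h(s)$ and $w=Ww_0$. Proposition \ref{prop_L} gives $z=G(s)w_0\in X$. Hence
$\dot w=T(\cdot)z$ is continuous in $X$, and $w\in\Cc^0(I,V)\cap\Cc^1(I,X)$. As $Lw=im\dot w\in X$, we have
$u(t)\in\Dc(t)$ for all $t$. Once the phase $e^{-i\kappa(t-s)}$ is removed, \eqref{link} shows that \eqref{SE}
holds in $L^2(\Omega(t))$.\hfill$\square$

\subsection{Proof of (iii): the continuity in $H^2$}
In the Dirichlet case, $L(t)$ is a norm-continuous family of bounded operators from
$H^2(\Omega_0)\cap H^1_0(\Omega_0)$ to $X$. Each of them is bijective, by the Lax--Milgram theorem, Proposition
\ref{prop_L} and the assumption on $\Dc(t)$. So the inverses are norm-continuous too, and $w=L^{-1}(im\dot w)$ is
continuous in $H^2(\Omega_0)\cap H^1_0(\Omega_0)$.

In the Neumann case, \eqref{def_L} shows that $w(t)$ is the unique variational solution of
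$$w-\div(a\nabla w)=f\ \text{ in }\Omega_0,\qquad\nu\cdot a\nabla w=g\ \text{ on }\partial\Omega_0,$$
for the data $f=im\dot w-ib\cdot\nabla w+(1-\kappa m)w$ and $g=\frac i2(b\cdot\nu)w$. By (ii), and since $\nu$ is
Lipschitz, $(f,g)$ is continuous in time in $X\times H^{1/2}(\partial\Omega_0)$. The left-hand sides define a
norm-continuous family of isomorphisms from $H^2(\Omega_0)$ onto this space (Theorem \ref{th_elliptic}), and we
conclude as before.\hfill$\square$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Some complements}
This section is not used in the proofs above.

\subsection{Loss of the $H^2$ regularity in rough domains}

\begin{prop}\label{prop_counter}
There is a bounded domain $\Omega_0\subset\RR^2$ of class $\Cc^1$ with the following property. For $I=\RR$,
$h(t,y)=y$ and either boundary condition, some solution with initial data in $\Cc^\infty_c(\Omega_0)$ does not
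remain in $H^2(\Omega_0)$.
\end{prop}
\begin{demo}
Following an idea of Filonov, Costabel \cite[Section 3]{Costabel} constructs a planar domain $\Omega_0$, bounded by
one closed $\Cc^1$ curve, on which every field of $H^1(\Omega_0,\CC^2)$ with zero normal trace or zero tangential
trace has zero trace.

Assume that all the solutions in question remain in $H^2$. Endow $\Dc=\Dc(0)$ with the graph norm and let $F$ be
the closure of $\Dc\cap H^2$ in $\Dc$. If $\lambda$ is an eigenvalue of $-\Delta$, the means
$\frac1n\int_0^ne^{i\lambda t}u(t)\dd t$ belong to $F$ and converge in $\Dc$ to the projection of $u(0)$ on the
eigenspace. This eigenspace has finite dimension and $\Cc^\infty_c$ is dense in $L^2$, so these projections fill
it. Hence $F=\Dc$.

On the other hand, each $u\in\Dc\cap H^2$ satisfies $\nabla u=0$ on $\partial\Omega_0$. Thus
$\int_{\Omega_0}\Delta u=0$ and $u$ is constant on $\partial\Omega_0$. Both properties pass to $F$. In the Dirichlet
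case, the first one fails for the solution of $\Delta u=1$. In the Neumann case, the second one fails because $\Dc$
is dense in $H^1(\Omega_0)$.
\end{demo}

For the Dirichlet condition, an L-shaped polygon is another example. Indeed $F\neq\Dc$ there, because
$\Delta(H^2\cap H^1_0)$ is a proper closed subspace of $L^2$ \cite[Chapter 4]{Grisvard}.

\subsection{Variable coefficients}
Section 3 of \cite{DJ} also considers uniformly elliptic Hamiltonians $-(D\nabla+iA)^2+\Phi$ with real
coefficients. To treat them, we replace the first term of \eqref{def_K} and \eqref{def_L} by the pullback of the
corresponding form. Our construction of the flow only needs $K$ to be Hermitian, coercive after a shift, and
Lipschitz in time. This holds if $D$ and $A$ are locally Lipschitz in $(t,x)$ and if $\Phi$ and $\partial_t\Phi$ are
bounded, which includes the setting of \cite{DJ}. For the potential, this follows by mollification in $x$ from the
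identity $\partial_t(m\,\Phi\circ h)=m\,(\partial_t\Phi)\circ h+\div(b\,\Phi\circ h)$.

The proof of (ii), with $\Dc(t)=\{u:u\circ h\in V,\ L(t)(u\circ h)\in X\}$, needs in addition that $L$ be of class
$\Cc^2$. This holds if $D$, $A$ and $\Phi$ are of class $\Cc^2$ in $(t,x)$. We make no claim on strong solutions for
the coefficients of lower spatial regularity allowed in \cite[Section 3]{DJ}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Appendix}

\subsection{An interpolation inequality}

\begin{prop}\label{prop_Lax}
{\bf (Krein \cite{Krein}, Lax \cite{Lax})}\\
If $T\in\Lc(V')$ restricts to a bounded operator of $V$, then it restricts to a bounded operator of $X$, and
$\|T\|_{\Lc(X)}^2\leq\|T\|_{\Lc(V)}\|T\|_{\Lc(V')}$.
\end{prop}
\begin{demo}
Let $T^*\in\Lc(V)$ be the adjoint of $T\in\Lc(V')$. The operator $R=T^*T\in\Lc(V)$ is symmetric for
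$\la\cdot|\cdot\ra$. For $z\in V$ with $\|z\|=1$, the Cauchy--Schwarz inequality gives
$\|R^kz\|^2=\la R^{2k}z|z\ra\leq\|R^{2k}z\|$. Hence
$$\|Tz\|^2=\la Rz|z\ra\leq\|Rz\|\leq\|R^{2^n}z\|^{2^{-n}}\leq\|R\|_{\Lc(V)}\|z\|_V^{2^{-n}}.$$
We let $n\to\infty$ and use the density of $V$ in $X$.
\end{demo}

\subsection{The stationary Neumann problem}
The following textbook result is only used for Theorem \ref{th_Neumann}(iii). See \cite[Section 2.4.2]{Grisvard}.

\begin{theorem}\label{th_elliptic}
Let $\Omega_0$ be a bounded domain of class $\Cc^{1,1}$, and let $a$ be a Lipschitz field of real symmetric positive
definite matrices on $\overline\Omega_0$. Then $w\mapsto(w-\div(a\nabla w),\,\nu\cdot a\nabla w)$ is an isomorphism
from $H^2(\Omega_0)$ onto $L^2(\Omega_0)\times H^{1/2}(\partial\Omega_0)$.
\end{theorem}

\end{document}
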